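\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\A{\mathbb A}
\def\OO{{\cal O}}
\def\NN{{\cal N}}
\def\LL{{\cal L}}
\def\RR{{\cal R}}
\def\wZ{\widetilde Z}
\def\wR{\widetilde R}

\title{A Finite List for the Resolution except for\\ Normal Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
If the normal crossings points of a variety must not be blown up, some other singularities survive as well. Belotto da Silva, Bierstone and Ronzon Lavie conjectured that admissible blowups with smooth centers reduce these to a finite list, and proved it up to dimension four. In higher dimension such a result was known only for weighted blowups.

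We construct a list for algebraic varieties of every dimension in characteristic zero. It consists of finitely many hypersurfaces, obtained from group-circulant determinants by a prescribed sequence of blowups. Every singularity that remains occurs on one of them. The centers are smooth and admissible, and their choice commutes with \'etale morphisms.
\end{abstract}

%-------------------------------------------------

\section*{Introduction}

{\small\it
A surface lies on the table, with a double line running into a pinch point. Blow up as often as you like, says the rule, but never where the surface has normal crossings. The pinch point is blown up, and it comes back. So it is written on a list, and for surfaces no other entry is ever needed. Then somebody brings a fivefold.
}\\

A variety has \emph{normal crossings of order $j$} at a point if, \'etale locally, it is the hypersurface $x_1\cdots x_j=0$. Smooth points are the case $j=1$. These points are harmless in many applications, and one would like to resolve all other singularities without touching them. Koll\'ar observed that this cannot be done \cite{Kol08}. A loop around the origin in the double line of $x^2=wy^2$ exchanges the two branches, and it still does so after any modification that preserves the generic point of the line. He asked which singularities have to be admitted.

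Belotto da Silva, Bierstone and Ronzon Lavie conjectured that admissible blowups outside the normal crossings locus always lead to an explicit finite list of singularities \cite[Conjecture 1.5]{BBR}. Here a blowup is \emph{admissible} if its center is smooth, has simple normal crossings with the exceptional divisor in the local ambient spaces, and the Hilbert--Samuel function is locally constant along it. They proved the conjecture in dimension at most four. We prove the following, over an algebraically closed field of characteristic zero.

\begin{main}
For every $d$ there is a finite list $\LL_d$ of hypersurfaces in smooth varieties of dimension $d+1$ with the following property. Every variety $X$ of pure dimension $d$ has a finite sequence of admissible blowups $X'\to X$, with no center meeting the normal crossings locus of $X$, such that each singular point of $X'$ has a common \'etale neighborhood with a point of a member of $\LL_d$. The sequence commutes with \'etale morphisms.

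The members of $\LL_d$ are the strict transforms of products of group-circulant determinants under the blowups prescribed in Section~\ref{sec:list}.
\end{main}

We should say in which sense this settles the conjecture. The list is \emph{finite} as a list of hypersurfaces, all of whose points are admitted. This follows \cite{BBR,BB}, where a normal form is admitted together with its neighbors. It gives finitely many topological types. It does not give finitely many isomorphism classes of germs, and we shall see that already the neighbors of one group-circulant singularity can have moduli. The list is \emph{explicit} in that a finite recipe produces it from determinants that can be written down. We have no closed formulas for the outcome and do not claim that it is minimal. The conjecture is also stated for analytic spaces, which we do not treat.

The known proofs go through the orders $j$ of normal crossings, from the largest to the smallest, and find normal forms along the closure of each stratum. The trouble is that later centers run into these normal forms and change them. We allow this to happen. Once the closure of a stratum is in normal form, it is \emph{frozen}: it takes no more part in the choice of centers. These are chosen on the complement and then prolonged across the frozen set by a canonical process. Everything commutes with \'etale morphisms. So whatever lies above a frozen point in the end depends only on the normal form that the point had when it was frozen, and there are finitely many of those.

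There are four sections. The first sets up the objects, called \emph{aspics}, and the rules for blowing them up. The second contains the algebra and produces the normal forms. The third prolongs blowups across a closed set. The fourth is purely formal: it assembles the recipe and proves the theorem.

%-------------------------------------------------

\section*{Comparison of existing results}

Hironaka's resolution leaves the smooth points untouched \cite{Hir}. One can also preserve the \emph{simple} normal crossings, where the branches are separate components, and remove everything else; see Szab\'o \cite{Sz} and Bierstone, Da Silva, Milman and Vera Pacheco \cite{BDMV}. For normal crossings, the question goes back to Koll\'ar \cite[Problem 9]{Kol08}. Bierstone and Milman asked it for admissible blowups \cite[Question 1.8]{BM12}. They showed that pinch points suffice for surfaces, and used \emph{cleaning} blowups to lower the exponents of exceptional variables. With Lairez they found the list for threefolds \cite{BLM}.

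In \cite{BBR} the problem is solved for fourfolds, and in any dimension if only normal crossings of order at most three are to be preserved. The method is to split the equation over a ramified cover, to clean it to a circulant normal form, and to move the neighboring singularities away by explicit blowups. For fourfolds a new singularity already appears as a limit of neighbors.

In 2026, Belotto da Silva and Bierstone \cite{BB}, W\l odarczyk \cite{Wl26}, and Abramovich and Temkin \cite{AT} treated all dimensions with weighted blowups; see also \cite{BBB}. They obtain an orbifold with normal crossings. Its coarse space can be arranged to have finitely many types of singularities \cite[Corollary 1.3.3]{AT}, but it is not reached by blowing up smooth centers. With smooth centers, \cite[Theorem 1.7]{BB} gives a group-circulant normal form along the stratum of highest order. The authors point out that the technique of moving away is insufficient in dimension five, and use weighted blowups to pass to the next stratum.

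The new step in the present paper is this passage from one stratum to the next with smooth admissible centers. We pay for it with a list that is less concrete than those of \cite{BLM,BBR}.

\

{\it Credits.} The normal form in Section~\ref{sec:circ}, and the plan of splitting and cleaning, are those of \cite{BM12,BBR,BB}. We give a proof because we need one that commutes with \'etale morphisms. The companion statement for ideals is a version with boundary of a theorem of Bravo and Villamayor \cite{BV}. Stopping an order reduction when it reaches a generic point is a device of Encinas and Villamayor \cite{EV}. Lemma~\ref{lem:center} is close to Temkin's embedded resolution \cite{Tem}, whose centers need not have normal crossings with the boundary. The terms \emph{habitat} and \emph{control} are taken from Hauser and Schicho \cite{HS}. As they do, and as is customary since \cite{BM97}, we deal with old exceptional divisors by treating the largest sets of them first.

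%-------------------------------------------------

\section{Aspic}\label{sec:aspic}

The ground field $K$ is algebraically closed of characteristic zero. Varieties are reduced, separated, of finite type and of pure dimension; they may be reducible. Points are closed unless called generic. An object keeps its name after a blowup. For a subvariety this refers to the strict transform.

\paragraph{Habitats.}
A \emph{habitat} $(W,E)$ is a smooth variety $W$ with a finite ordered list $E$ of smooth hypersurfaces, the \emph{members}. At each point, the equations of the members through it must be part of a coordinate system. Members may be empty or disconnected. We also write $E$ for their union.

A smooth closed subscheme $C$ is \emph{adapted} at a point if the equations of those members through the point that do not contain the germ of $C$ restrict to part of a coordinate system on $C$. This is the same as having simple normal crossings with $E$. It is \emph{transversal} if it is adapted everywhere and has no component in $E$.

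Blowing up an adapted center gives a new habitat. Its members are the strict transforms of the old ones, followed by the exceptional divisor. The center may be a divisor; then only the list changes. If $Z$ is transversal and $C\subset Z$ is adapted to $E|_Z$, then $C$ is adapted to $E$, the strict transform of $Z$ is transversal, and its habitat is the blowup of $(Z,E|_Z)$ in $C$.

\paragraph{Procedures.}
A \emph{procedure} assigns a finite sequence of blowups to each datum of a given kind on a habitat. It is \emph{local} if it ignores empty members and if, for every \'etale morphism $N\to W$, the sequence of the pulled back datum is the pullback of the sequence, up to blowups with empty center. In particular, the centers of a local procedure are stable under the automorphisms of the datum.

Local procedures can be composed. They can also be repeated for all members, or for all sets of members, in an order that is not affected by deleting empty members. We take sets by decreasing size, and sets of equal size in lexicographic order.

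\begin{lem}\label{lem:sync}
Let two \'etale morphisms $N\to W$ pull back a datum to the same datum on $N$. Then the two pullbacks of the sequence of a local procedure agree step by step, empty blowups included.
\end{lem}

\begin{proof}
The datum on $N\sqcup N$ is pulled back from $W$ by the two morphisms, and also from $N$. The second description shows that each center is the same on both copies.
\end{proof}

\paragraph{Tools.}
We use two results from the theory of resolution. Let $I$ be an ideal on a habitat, non-zero on every component, and let $c\ge1$ be an integer, the \emph{control}. The \emph{support} of $(I,c)$ is the set of points where $I$ has order at least $c$. If an adapted center in the support is blown up, the \emph{transform} of $I$ is its pullback divided by the $c$-th power of the exceptional ideal. The new support lies over the old one.

\begin{thm}[Order reduction; {\cite[Theorem 1.3]{BM08}, \cite{Wl05}, \cite[Chapter 3]{Kol07}}]\label{thm:ord}
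There is a local procedure for the data $(I,c)$ whose centers are adapted and lie in the successive supports, and after which the support is empty.
\end{thm}

For $c=1$ this is \emph{principalization}: the pullback of $I$ becomes a monomial in the members.

\begin{thm}[Bierstone--Milman; {\cite{BM97}, \cite[\S1.3]{BM08}, \cite[\S6]{BMT}}]\label{thm:hs}
There is a local procedure for closed subvarieties $Y$ of a habitat, with adapted centers, after which $Y$ is smooth. Each center consists of singular points of the current $Y$ at which its Hilbert--Samuel function is lexicographically largest.\footnote{The strata of the Hilbert--Samuel function are removed one at a time, by order reduction of a presentation. Any maximal value may be taken first. We take the lexicographically largest, and stop as soon as $Y$ is smooth.} If $E$ is empty at the start, the centers do not depend on the embedding, so that the procedure applies to abstract varieties.
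\end{thm}

\paragraph{Hypersurfaces.}
Let $X\subset W$ be a reduced hypersurface with no component in $E$. An adapted center $C\subset X$ is \emph{admissible} if the order of $X$ is locally constant on $C$. Under such a blowup the order of $X$ at a point is at most its order at the image point.

Let $\Omega$ be the open set of points of $W\setminus E$ that are not on $X$ or at which $X$ has normal crossings. A center is \emph{legal} if it is admissible and disjoint from $\Omega$. After a legal blowup, the new $\Omega$ is the isomorphic preimage of the old one.

Suppose that $X$ has order at most $j$ everywhere. Then every adapted center in the support of $(I_X,j)$ is admissible, and the transform of $I_X$ is the ideal of the strict transform. Order reduction for $(I_X,j)$ lowers the maximal order below $j$.

\begin{defn}
An \emph{aspic}\footnote{\emph{Aspic}: a cold dish whose ingredients have been set in jelly.} is a quadruple $(W,E,X,\Sigma)$, with $X$ as above and $\Sigma\subset W$ closed. We call $\Sigma$ the \emph{frozen set} and $U=W\setminus\Sigma$ the \emph{liquid part}. Under a blowup, $\Sigma$ is replaced by its preimage. Two aspics are \emph{locally isomorphic} at two points if these have a common \'etale neighborhood on which the pulled back data agree, up to empty members.
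\end{defn}

\paragraph{Seeds.}
Let $A$ be a finite subgroup of $(\Q/\Z)^r$, and represent its elements by vectors in $[0,1)^r$. Take variables $w=(w_1,\dots,w_r)$ and $x=(x_a)_{a\in A}$. The \emph{group-circulant determinant} of $A$ is
\[
\Delta_A(w,x)=\prod_{\psi\in\mathrm{Hom}(A,K^*)}\ \sum_{a\in A}\psi(a)\,w^a x_a .
\]
It is the determinant of multiplication by $\sum w^ax_a$ on the free $\Z[w,x]$-module with basis $(w^a)_{a\in A}$, hence a polynomial with integer coefficients. For $A=\{0,\frac12\}$ it is the pinch point $x_0^2-wx_{1/2}^2$.

\begin{defn}
Let $A_1,\dots,A_s$ be finite subgroups of $(\Q/\Z)^r$, put $j=\sum|A_h|$, and let $n\ge j+r$. The \emph{seed} of dimension $n$ and order $j$ with these groups is the following aspic. The space $W=\A^n$ has coordinates $(w,u,x)$, where $x=(x^{(1)},\dots,x^{(s)})$ consists of $j$ variables and $u$ of the remaining ones. The members are $\{w_1=0\},\dots,\{w_r=0\}$, and
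\[
X=\{\Delta_{A_1}(w,x^{(1)})\cdots\Delta_{A_s}(w,x^{(s)})=0\},\qquad \Sigma=\{x=0\}.
\]
\end{defn}

The groups are killed by $j!$, so \emph{there are finitely many seeds of each dimension}. The equation is homogeneous of degree $j$ in $x$, and the monomial $\prod_h (x^{(h)}_0)^{|A_h|}$ has coefficient $1$. So $X$ has order at most $j$ everywhere. Off $E$, the equation is \'etale locally a product of $j$ independent linear forms in $x$. So all points of $\Omega$ of order $j$ lie in $\Sigma$.

%-------------------------------------------------

\section{Circulants}\label{sec:circ}

In this section we bring the closure of one stratum into normal form. We treat two cases together; the second is needed in Section~\ref{sec:prol}. Let $(W,E)$ be a habitat of dimension $n$, and let $j\ge1$.

\begin{itemize}
\item[(H)] A hypersurface $X$ of order at most $j$ everywhere is given, and $(I,c)=(I_X,j)$. Let $Z^\circ$ be the set of points off $E$ where $X$ has normal crossings of order $j$.
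\item[(S)] An ideal $I$ is given, non-zero on every component, and $c=1$. Let $Z^\circ$ be the set of points off $E$ where $I$ is the ideal of a smooth subvariety of codimension $j$.
\end{itemize}

In both cases $Z^\circ$ is open in the support. Let $Z$ be its closure.

\begin{prop}\label{prop:nf}
There is a local procedure whose centers are adapted, lie in the successive supports of $(I,c)$ and avoid $Z^\circ$, after which $Z$ is transversal and the following holds.
\begin{itemize}
\item[\rm(H)] At each point of $Z$, the aspic $(W,E,X,Z)$ is locally isomorphic to a seed of order $j$ at its origin.
\item[\rm(S)] The transform of $I$ is the ideal of $Z$.
\end{itemize}
In case {\rm(H)} the centers are legal.
\end{prop}

The last assertion follows from the first ones, because $Z^\circ$ is the set of points of $\Omega$ of order $j$. We assume $j\le n$. Otherwise $Z$ is empty, and only the last paragraph of this section is needed.

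\subsection{Smoothing.}

\begin{lem}\label{lem:smooth}
We can make $Z$ transversal by a local procedure with centers as in Proposition~\ref{prop:nf}.
\end{lem}

\begin{proof}
Let $M$ be $\A^n$, without members, carrying the ideal $(x_1\cdots x_j)$ in case (H) and $(x_1,\dots,x_j)$ in case (S). Its support is the linear space $x_1=\dots=x_j=0$. The translations along this space preserve the datum. So the first center of the order reduction on $M$ is the whole support.

Run the order reduction on $W\sqcup M$, and stop just before the first center that meets $M$. This is a local procedure on $W$. Every point of $Z^\circ$ has a common \'etale neighborhood with the origin of $M$ on which the data agree. By Lemma~\ref{lem:sync}, no center has met $Z^\circ$ so far, and the next center would coincide with $Z^\circ$ in a neighborhood of $Z^\circ$. Hence $Z$ is a union of components of an adapted center. None of them lies in $E$.
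\end{proof}

\subsection{Lattices.}

Let $\NN=I_Z/I_Z^2$ be the conormal bundle. We define an integer $q$, a finite normal cover $\wZ\to Z$, and a subsheaf $\Lambda$ of the pullback of $\NN$, the \emph{lattice}.

In case (S), put $q=1$ and $\wZ=Z$, and let $\Lambda$ be the image of $I$ in $\NN$.

In case (H), put $q=j!$. A local equation $f$ of $X$ lies in $I_Z^j$. Its initial form $F\in\mathrm{Sym}^j\NN$ vanishes in no fiber, because $X$ has order at most $j$. The ordered factorizations of $F$ into linear forms, taken up to scalars, form a scheme that is finite over $Z$. Over $Z^\circ$ it is a torsor under the symmetric group $\mathfrak S_j$. Let $\wZ$ be the normalization of the closure of this torsor. The factors give $j$ line subbundles of the pullback of $\NN$. Let $\Lambda$ be their sum.

In both cases $\Lambda$ is all of $\NN$ over $Z^\circ$. For $1\le i\le j$ we have the ideal of $i\times i$ minors of a set of generators of $\Lambda$, written in a local basis of $\NN$. Let $\mathfrak b\subset\OO_{\wZ}$ be the product of these $j$ ideals, and put
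\[
\mathfrak c=\mathfrak b^{q!}\cap\OO_Z,\qquad \mathfrak a=\mathfrak c\cdot I_{Z\setminus Z^\circ}.
\]
The zero set of $\mathfrak a$ is $Z\setminus Z^\circ$. Principalize $\mathfrak a$ on the habitat $(Z,E|_Z)$, and blow up the same centers in $W$.

\begin{lem}\label{lem:minors}
After these blowups $Z^\circ=Z\setminus E$, and the ideals of minors of $\Lambda$ are invertible.
\end{lem}

\begin{proof}
The pullback of $\mathfrak a$ is a monomial in the members. This gives the first claim, and shows that the pullback of $\mathfrak c$ is invertible.

Let $x_1,\dots,x_j$ be coordinates defining $Z$. Near the strict transform of $Z$, a blowup with center in $Z$ replaces $x$ by $tx$, where $t$ is an exceptional equation, and divides $I$ by $t^c$. The terms of degree $c$ in $x$ are just pulled back. Hence the new $\wZ$ maps to the old one, and $\NN$ and $\Lambda$ are pulled back and twisted by the same line bundle. So the ideals of minors are pulled back.

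This finishes case (S), where $\mathfrak c=\mathfrak b$. In case (H), the ideal $\mathfrak b$ is stable under $\mathfrak S_j$. A section of $\mathfrak b$ over the preimage of an affine open subset of $Z$ is a root of the monic polynomial of degree $q$ formed with its conjugates. The $k$-th coefficient of this polynomial lies in $\mathfrak b^k\cap\OO_Z$, so its $(q!/k)$-th power lies in $\mathfrak c$. Thus $\mathfrak b^{q!}$ contains $\mathfrak c\OO_{\wZ}$ and is integral over it. This persists under pullback. On the new $\wZ$, which is normal, the second ideal is invertible, so the two are equal. Factors of an invertible ideal are invertible.
\end{proof}

Fix $p\in Z$, and let $w_1,\dots,w_r$ be equations of the members through $p$, in their order. Let $R$ be the henselization of $\OO_{Z,p}$, and put
\[
\wR=R[w_1^{1/q},\dots,w_r^{1/q}].
\]
This is a regular local ring, on which $G=\mu_q^r$ acts with invariants $R$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the torsor of case (H) becomes trivial over $\wR[1/w_1\cdots w_r]$. So in both cases $\mathrm{Spec}\,\wR$ maps to $\wZ$, and $\Lambda$ gives a $G$-stable submodule of $\NN\otimes\wR$. We call it $\Lambda$ again.

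\begin{lem}\label{lem:diag}
There are a basis $x_1,\dots,x_j$ of $\NN\otimes R$ and vectors $a_i\in\frac1q\N^r$ such that
\[
\Lambda=\wR\,w^{a_1}x_1\oplus\dots\oplus\wR\,w^{a_j}x_j .
\]
\end{lem}

\begin{proof}
Choose generators of $\Lambda$ that are eigenvectors of $G$. Write them as the rows of a matrix, in a basis of $\NN\otimes R$. The ideal of entries is principal, so one entry generates it. This entry is invertible off $E$, so it is a unit times a monomial $w^{a_1}$. Its row divided by $w^{a_1}$ is an eigenvector that does not vanish at $p$. It is therefore invariant, and can be taken as the first basis vector $x_1$.

Subtract multiples of this row from the others to clear the first column. The rows remain eigenvectors. The ideals of minors of the remaining block are those of the whole matrix, of size one larger, divided by $w^{a_1}$. So they are principal, and we continue by induction.
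\end{proof}

Let $B$ be the connected component of $Z\cap\{w_l=0\}$ through $p$. The $l$-th entries $a_{1l},\dots,a_{jl}$ are the elementary divisors of $\Lambda$ at the generic point of $B$. So they depend only on $B$. Put
\[
\alpha(B)=\max_i a_{il},\qquad e(B)=\lceil\alpha(B)\rceil .
\]

In case (H) we have $F=\text{unit}\cdot\ell_1\cdots\ell_j$, where the linear forms $\ell_g$ do not vanish at $p$ and form a basis of $\Lambda$. The group $G$ permutes the lines $\wR\ell_g$. Averaging $\ell_g$ over the stabilizer of its line does not change its value at $p$, and so gives another generator. Do this for one line in each orbit and translate by $G$. After multiplying $f$ by a unit, we may therefore assume that
\begin{equation}\label{eq:perm}
G\text{ permutes }\ell_1,\dots,\ell_j,\quad\text{and}\quad F=\ell_1\cdots\ell_j .
\end{equation}

The next two subsections prescribe blowups for each $B$. They induce isomorphisms on $Z$, and $B$ will always be a component of the trace on $Z$ of exactly one member. We go through the present members in their order. For each of them, the $t$-th operation is performed simultaneously for all components $B$ of its trace that require at least $t$ operations. This makes the procedure local.

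\subsection{Linearization.}

From now on $R$ and $\wR$ denote the completions. The completed local ring of $W$ at $p$ is $R[[x_1,\dots,x_j]]$, where the $x_i$ define $Z$ and lift the basis of Lemma~\ref{lem:diag}.

\begin{lem}\label{lem:lin}
Blow up each $B$ exactly $(j+2)e(B)$ times. Then the $x_i$ can be changed by terms of order at least two in $x$ so that, formally at $p$, the ideal $I$ is generated by $F(x)$ in case {\rm(H)}, and by $w^{a_1}x_1,\dots,w^{a_j}x_j$ in case {\rm(S)}.
\end{lem}

\begin{proof}
Let $e\in\N^r$ be the vector of the numbers $e(B)$ at $p$. Then $w^ex_i\in\Lambda$ for all $i$. At $p$, blowing up $\{w_l=x=0\}$ replaces $x$ by $w_lx$ and divides by $w_l^c$. If this is done $t_l$ times for each $l$, the part of degree $k$ in $x$ of an element of $I$ is multiplied by $w^{(k-c)t}$.

In case (S), choose elements of $I$ with linear parts $w^{a_i}x_i$. Their transforms are $w^{a_i}x_i'$, where $x_i'-x_i\in(x)^2$. The transform of any other element differs from a combination of these by an element of $w^e(x)^2$, and that lies in the ideal they generate.

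In case (H), write $f=F+F_{j+1}+\dots$ with $F_k$ homogeneous of degree $k$ in $x$. First take $t=(j+1)e$. Since $(j+1)(k-j)\ge k$ for $k>j$, the term $w^{(k-j)t}F_k(x)$ is a multiple of $F_k(w^ex)$. The latter is a polynomial in $\ell_1,\dots,\ell_j$ over $\wR$. So the transform of $f$ is $P(\ell_1,\dots,\ell_j)$, for a unique series
\[
P=y_1\cdots y_j+\text{higher terms}\ \in\ \wR[[y_1,\dots,y_j]].
\]

Let $L$ be an algebraic closure of the fraction field of $\wR$. The closed point of $\mathrm{Spec}\,L[[x]]$ maps to a generic point of $Z$, and $L[[x]]=L[[y]]$ is strictly henselian. As $X$ has normal crossings along $Z^\circ$, the series $P$ is a product of $j$ elements generating the maximal ideal of $L[[y]]$. By Weierstrass preparation,
\begin{equation}\label{eq:split}
P=v\cdot\prod_{g=1}^j(y_g-\varphi_g),
\end{equation}
where $v$ has constant term $1$, and $\varphi_g$ has order at least two and does not involve $y_g$.

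We claim that $v$ and the $\varphi_g$ are unique and have coefficients in $\wR$. Denote homogeneous parts by a further index. For $k\ge2$, the part of degree $j+k-1$ of (\ref{eq:split}) expresses
\[
v_{k-1}\,y_1\cdots y_j-\sum_g\varphi_{g,k}\prod_{h\ne g}y_h
\]
as a polynomial, with integer coefficients, in the parts of $P$ and the earlier parts of $v$ and the $\varphi_g$. The monomials of the first term contain all variables. Those of the $g$-th term of the sum contain all variables except $y_g$. So no two terms share a monomial, and the claim follows by induction. By uniqueness, $G$ permutes the series $\varphi_g(\ell)$ in the same way as the $\ell_g$.

Now perform the remaining $e$ blowups. The equation becomes a unit times $z_1\cdots z_j$, where
\[
z_g=\ell_g-w^{-e}\varphi_g(w^e\ell)\ \in\ \ell_g+w^e(x)^2\,\wR[[x]].
\]
Define $x'$ by the linear system $\ell_g(x')=z_g$. The inverse of its matrix has entries in $w^{-e}\wR$. So $x_i'\in x_i+(x)^2\wR[[x]]$. The system is $G$-equivariant, so $x_i'\in R[[x]]$. By (\ref{eq:perm}), the equation is a unit times $F(x')$.
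\end{proof}

\subsection{Cleaning.}

It remains to lower the exponents $a_{il}$. The centers that do this stick out of $Z$, so we first create a projective bundle in which they close up.

\begin{lem}\label{lem:clean}
Suppose that $I$ has the form of Lemma~\ref{lem:lin} at all points of $Z$. For each $B$ there are two blowups, with centers as in Proposition~\ref{prop:nf}, that preserve this form and {\rm(\ref{eq:perm})}. They lower by $1$ those exponents $a_{il}$ along $B$ that are at least $1$, and leave all other exponents unchanged.
\end{lem}

\begin{proof}
Let $\Phi\subset\NN|_B$ be the image of those sections $\xi$ of $\NN$ for which $w_l^{1-1/q}\xi$ belongs to $\Lambda$ at the generic point of $B$. This description makes sense on \'etale neighborhoods, involves no choice, and commutes with completion. At $p$ it gives the span of the $x_i$ with $a_{il}<1$. So $\Phi$ is an algebraic subbundle.

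Blow up $B$. This does not change the equations at $p$, which are homogeneous of degree $c$ in $x$. The exceptional divisor is a projective bundle over $B$ with homogeneous coordinates $(w_l:x_1:\dots:x_j)$. Let $Y$ be the projective subbundle on which $\Phi$ vanishes. It is a coordinate subspace in each standard chart, hence adapted. It lies in $E$, so it avoids $Z^\circ$.

At the point $p$ of the strict transform of $Z$ we have
\[
Y=\{w_l=0,\ \ x_i=0\text{ for all }i\text{ with }a_{il}<1\}.
\]
Give weight $1$ to these variables and weight $0$ to the others. Then every $w^{a_i}x_i$ has weight at least $1$, and so has every element of $\Lambda$. Hence $I$ has order at least $c$ along $Y$ near $p$. Since $Y$ is irreducible, all of it lies in the support.

Blow up $Y$. At $p$ this replaces $x_i$ by $w_lx_i$ for $a_{il}<1$. In case (S) each generator is then divided by $w_l$, and in case (H) each factor $\ell_g$. The exponents change as stated. In case (H) the new factors are still permuted by $G$, and they do not vanish at $p$ because the order of $X$ is at most $j$. So they span the new lattice.
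\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
Apply Lemmas~\ref{lem:smooth}, \ref{lem:minors} and~\ref{lem:lin}. Then apply Lemma~\ref{lem:clean} exactly $\lfloor\alpha(B)\rfloor$ times for each $B$. Now all $a_i$ lie in $[0,1)^r$.

Consider case (H). Take an orbit of $G$ on $\{\ell_1,\dots,\ell_j\}$, with stabilizer $H$. Let $A$ be the group of those $a\in(\frac1q\Z/\Z)^r$ for which $H$ fixes $w^a$. The $K$-span of the orbit is the regular representation of $G/H$. Decompose one element of the orbit into eigenvectors. It becomes
\[
\sum_{a\in A}w^ax_a ,
\]
where $a$ is represented in $[0,1)^r$ and each $x_a$ is a linear form over $R$. The product over the orbit is $\Delta_A(w,(x_a))$.

Taken over all orbits, the $w^ax_a$ are a basis of $\Lambda$ consisting of eigenvectors. So are the $w^{a_i}x_i$. The characters of the two bases agree up to order, being the characters of $\Lambda\otimes K$. Hence so do the exponents $a$ and $a_i$. Comparing determinants, we see that the $x_a$ are a basis of $\NN\otimes R$. Thus $(W,E,X,Z)$ is formally a seed at $p$. By Artin approximation \cite{Art}, the formal coordinates and units in this statement can be replaced by functions on an \'etale neighborhood.

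In case (S) the $a_i$ are integral, hence zero. So $I=I_Z$ near $Z$, and the rest of the support is closed in $W$. Apply order reduction on $W\setminus Z$. Its centers are closed in $W$, and afterwards $I=I_Z$ everywhere.
\end{proof}

%-------------------------------------------------

\section{Prolongation}\label{sec:prol}

The closure of a legal center in the liquid part of an aspic still avoids $\Omega$, since $\Omega$ is open. But it may be singular, it may be tangent to $E$, and the order of $X$ may jump along it. We repair these defects without touching the liquid part.

\begin{lem}\label{lem:center}
Let $Y\subset X$ be a closed subvariety disjoint from $\Omega$. Assume that $X$ has the same order $m$ at all generic points of $Y$, and that each member contains all components of $Y$ or none. Let $Y^\circ$ be the set of points near which $Y$ is an admissible center. There is a local procedure, with legal centers lying over $Y\setminus Y^\circ$, after which $Y$ is a legal center.
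\end{lem}

\begin{proof}
All centers will lie over $Y$, so they avoid $\Omega$.

\emph{The order.} Let $k$ decrease from the maximal order of $X$ to $m+1$, and suppose that $X$ has order at most $k$ on $Y$. Apply order reduction to $(I_X+I_Y^k,k)$. The support consists of the points of $Y$ of order $k$. All centers lie over these points, so $X$ has order exactly $k$ along them and they are admissible. The transform is $I_X+J^k$, where $J$ is contained in the ideal of the strict transform of $Y$. When the support is empty, $X$ therefore has order less than $k$ on $Y$. In the end the order is $m$ on all of $Y$, by semicontinuity. From now on all centers will be adapted and lie in $Y$. Such centers are admissible, and the order on $Y$ remains $m$.

\emph{Smoothness.} Apply Theorem~\ref{thm:hs}. Its centers lie over the singular locus of $Y$.

\emph{Position.} Call \emph{old} the present members that do not contain $Y$. Let $E^+$ be the list of members created from now on. The smooth variety $Y$ will remain transversal to $E^+$. Call a point of $Y$ \emph{good} if $Y$ is adapted there. Points on no old member are good.

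Go through the non-empty sets $J$ of old members, by decreasing size. When $J$ is reached, we assume by induction that all points on more than $|J|$ old members are good. Let $I_J\subset\OO_Y$ be generated by the equations of the members in $J$. Apply case (S) of Proposition~\ref{prop:nf} to $I_J$ on the habitat $(Y,E^+|_Y)$, with $j=|J|$, and blow up the same centers in $W$. They lie in all members of $J$, so the transform of $I_J$ is again generated by the equations of these members. A point of $Y^\circ$ in the support belongs to the set $Z^\circ$ of the proposition. So it is not touched.

We check that the centers are adapted to $E$ and that points over good points are good. Near a good point, $Y$ is \'etale over an affine space, in such a way that the traces of the old members and of $E^+$ are coordinate hyperplanes or empty. The diagonal torus preserves the datum on this affine space. By locality all centers there are stable under the torus. So all blowups are toric, the centers are disjoint unions of toric strata, and the traces of the members are toric divisors without common components. Both claims follow over good points.

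A point of a center that does not lie over a good point is on no old member outside $J$. The members through it that do not contain the center thus belong to $E^+$. The center is adapted to $E^+|_Y$, so it is adapted to $E$.

At the end of this step, the $|J|$ generators of $I_J$ define a subvariety of $Y$ that is smooth of codimension $|J|$ and transversal to $E^+$. Hence all points whose set of old members is exactly $J$ are good. The set of old members through a point never grows under blowup, so the induction continues. After the last step all points are good.
\end{proof}

\begin{prop}\label{prop:prol}
Let a local procedure with legal centers be given, and consider the aspics to whose liquid part it applies. There is a local procedure for these aspics, with legal centers, that restricts to the given one on the liquid part, except that a center may be blown up in several disjoint pieces in turn.
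\end{prop}

\begin{proof}
Compute the given sequence on $U$, and treat its centers one after the other. Sort the components of a center into pieces, according to their dimension, the order of $X$ along them, and the set of members that contain them. Take the pieces in a fixed order of these three items.

The closure $Y$ of a piece in the current $W$ satisfies the assumptions of Lemma~\ref{lem:center}, and $Y\cap U\subset Y^\circ$. Apply the lemma, which changes nothing over $U$, and then blow up $Y$. Taking closures commutes with \'etale base change, so the whole procedure is local.
\end{proof}

We call this procedure the \emph{prolongation} of the given one. Blowing up a center in pieces splits one member into disjoint members. This does not affect the conclusions of Theorem~\ref{thm:ord} or Proposition~\ref{prop:nf}.

%-------------------------------------------------

\section{A Finite List}\label{sec:list}

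Let $X$ be a hypersurface in a habitat $(W,E)$ of dimension $n$. First apply order reduction to $(I_X,k)$, for $k$ decreasing from the maximal order of $X$ to $n+1$. The centers are legal, since normal crossings have order at most $n$. Start with the empty frozen set, and do the following for $j=n,n-1,\dots,2$.

\begin{itemize}
\item[$(\mathrm A_j)$] Apply the prolongation of case (H) of Proposition~\ref{prop:nf}, for the order $j$. Let $Z_j\subset U$ be the resulting transversal subvariety.
\item[$(\mathrm F_j)$] Freeze $Z_j$, that is, replace $\Sigma$ by the closed set $\Sigma\cup Z_j$.
\item[$(\mathrm B_j)$] Apply the prolongation of the order reduction for $(I_X,j)$.
\end{itemize}

Before $(\mathrm A_j)$, the order of $X$ is at most $j$ on the liquid part. After $(\mathrm F_j)$, moreover, the liquid part contains no point of $\Omega$ of order $j$. So the centers of $(\mathrm B_j)$ are legal, and after it the order is at most $j-1$ on the liquid part.

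Let $\RR_j$ be the part of this recipe that follows $(\mathrm F_j)$. It is a local procedure. It applies to every aspic whose liquid part has order at most $j$ and contains no point of $\Omega$ of order $j$. In particular, it applies to the seeds of order $j$.

\begin{defn}
The list $\LL_{n-1}$ consists of the hypersurfaces obtained by applying $\RR_j$ to the seeds of dimension $n$ and order $j$, for $2\le j\le n$.
\end{defn}

The list is finite because there are finitely many seeds.

\begin{lem}[Freezing]\label{lem:freeze}
The recipe is a local procedure with legal centers. At its end, each singular point of $X$ has a common \'etale neighborhood with a point of a member of $\LL_{n-1}$.
\end{lem}

\begin{proof}
Only the second claim remains to be shown. In the end $X$ is smooth on the liquid part. So a singular point $p'$ is frozen. Then, for some $j$, its image $p$ at the time of $(\mathrm F_j)$ lies on $Z_j$. Right after $(\mathrm F_j)$, the frozen set coincides with $Z_j$ near $p$. By Proposition~\ref{prop:nf}, there is an \'etale neighborhood $N$ of $p$ that is also \'etale over a seed of order $j$, such that the two aspics pull back to the same aspic on $N$.

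Apply $\RR_j$ to all three aspics. By locality, the result for $N$ is the base change to $N$ of each of the other two results. It contains a point over $p'$, and this gives the required neighborhood.
\end{proof}

For an arbitrary variety we first remove the points of large embedding dimension. The exceptional divisors created in doing so need not be transversal to the local smooth varieties that contain $X$ as a hypersurface. So we move them off $X$.

\begin{lem}[Separation]\label{lem:sep}
Let $X$ be a hypersurface in a habitat, with an ordered list $D_1,\dots,D_k$ of locally principal closed subschemes of $X$ that contain no component of $X$. There is a local procedure with admissible centers after which all $D_l$ are empty. Each component of a center meets some $D_l$, and lies in every $D_l$ that it meets. Here the transform of $D_l$ is its pullback, minus the exceptional divisor over the components of the center that lie in $D_l$.
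\end{lem}

\begin{proof}
Let $m$ decrease from the maximal order of $X$ to $1$. For each $m$, let $J$ run through the non-empty sets of indices, by decreasing size. Suppose that on $\bigcup D_l$ the order of $X$ is at most $m$, and that points of order $m$ lie on at most $|J|$ of the $D_l$. Lift local equations of the $D_l$ to functions $g_l$ on $W$. The ideal
\[
I_X+(g_l^m:l\in J)
\]
does not depend on the lifts. Apply order reduction to it, with control $m$. Its support consists of the points of order $m$ on $\bigcap_{l\in J}D_l$. So the centers are admissible and meet no other $D_l$, and the transform is an ideal of the same form. Afterwards no such point is left. Neither the order nor the set of the $D_l$ through a point can grow, so the induction continues.
\end{proof}

\begin{thm}
The Main Theorem holds with the list $\LL_d$ defined above.
\end{thm}

\begin{proof}
Put $n=d+1$. Follow the procedure of Theorem~\ref{thm:hs} for $X$ as long as some point has embedding dimension greater than $n$. The value at $1$ of the Hilbert--Samuel function is the embedding dimension plus one. So the centers consist of such points, and they miss the normal crossings locus. Call the exceptional divisors created so far \emph{old}. Their traces $D_1,\dots,D_k$ on $X$ do not depend on the local embeddings.

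Now $X$ is covered by finitely many open sets, each of which is a hypersurface in a smooth variety of dimension $n$. Let $W$ be the disjoint union of these varieties, without members. Apply Lemma~\ref{lem:sep} and then the recipe. No center meets the original normal crossings locus, which is disjoint from the $D_l$ and stays inside $\Omega$.

Near any point, two embeddings of $X$ as a hypersurface have a common \'etale neighborhood on which the two maps to $X$ agree.\footnote{Choose coordinates on the first ambient space and lift their restrictions to $X$ to the second. At a singular point the lifts are coordinates. At a smooth point, take equations of $X$ as the last coordinates. Then form the fiber product over $\A^n$.} All centers lie in the strict transform of $X$, and by Lemma~\ref{lem:sync} they agree on the overlaps. So they define a sequence of blowups of $X$. For the same reason this sequence does not depend on the cover and commutes with \'etale morphisms. Lemma~\ref{lem:freeze} describes the singularities that remain.

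It remains to check admissibility. For a hypersurface, the order determines the Hilbert--Samuel function. Consider a local embedding of the original variety in a smooth variety $M$, which we may take of dimension at least $n$. After the old blowups, we may choose $W$ locally inside $M$. Its strict transforms are then transversal to the later exceptional divisors of $M$, and each center is adapted to these. A component of a center also lies in every old divisor that it meets, by Lemma~\ref{lem:sep}. So it is adapted to the whole exceptional divisor of $M$.
\end{proof}

\begin{rem}
For $d=2$ the seeds have the equations $x_1x_2x_3$, $x_1x_2$ and $x_1^2-wx_2^2$, and the procedures $\RR_j$ do nothing to them. We recover the theorem of \cite{BM12} that pinch points suffice for surfaces.
\end{rem}

\begin{rem}
Over $\mathbb C$, each member of $\LL_d$ has a finite Whitney stratification, and the embedded topological type is constant along its connected strata \cite{Ver}. So the singularities of all the varieties $X'$ of dimension $d$ have only finitely many topological types.
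\end{rem}

The last statement shows why we count hypersurfaces rather than germs. A list that contains all group-circulant singularities and their neighbors, as that of \cite{BB} may, cannot be finite up to isomorphism of germs. We do not know whether some other choice of centers leads to finitely many isomorphism classes in every dimension.

\begin{prop}
Let $A=(\frac15\Z/\Z)^2$. Every neighborhood of the origin in $\{\Delta_A=0\}$ contains infinitely many pairwise non-isomorphic singularities.
\end{prop}

\begin{proof}
Choose $\lambda\ne0$, and $\rho_1,\dots,\rho_4$ with distinct fifth powers. Let $p$ be the point with $w=0$ whose coordinates $x_a$ are given by
\[
\sum_{a\in A}w^ax_a(p)=\lambda\prod_{i=1}^4\bigl(w_1^{1/5}-\rho_iw_2^{1/5}\bigr).
\]
Expand a factor of $\Delta_A$ at $p$. It is a conjugate of this product, of order $\frac45$, plus terms containing some $x_a-x_a(p)$, of order at least $1$. So the tangent cone at $p$ is given by
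\[
\prod_{i=1}^4(w_1-\rho_i^5w_2)^5=0 .
\]
It consists of four hyperplanes in a pencil. Their cross ratio, up to permutation, is an invariant of the singularity, and it takes infinitely many values. For fixed $\rho_i$, the points $p$ lie on a line through the origin, parametrized by $\lambda$.
\end{proof}

%-------------------------------------------------

\end{document}
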